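\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TQ}{T_{\mathbb{Q}}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{The isomorphism problem for subgroups of Thompson's group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isomorphism problem for finitely generated subgroups of
Thompson's group $T$ is unsolvable, even when one subgroup is fixed and both
act minimally on the circle. We also construct a finitely generated subgroup
of $T$ with unsolvable conjugacy problem, and show that no algorithm decides
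whether a finite subset of $T$ generates a simple group. The usual route to
such results, through a direct product of two free groups, is not available
in $T$. We replace it with an analogue of the Rips construction, which
presents any finitely presented group as a quotient of a finitely generated
subgroup of $T$ by a normal subgroup whose commutator subgroup is simple.
\end{abstract}

\maketitle

\section{Introduction}

Dehn's decision problems can be asked about a group and also about its
finitely generated subgroups. A solution of the word problem passes to these
subgroups, but the other two problems can behave very differently there.
Building on work of Mihailova, Miller \cite{miller} showed that the product
$F_2\times F_2$ of two free groups has a finitely generated subgroup with
unsolvable conjugacy problem, and that the isomorphism problem for its
finitely generated subgroups is unsolvable. Every finitely generated group
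containing $F_2\times F_2$ inherits these properties, and Thompson's group
$V$ is one example.

This paper is about Thompson's group $T$, which acts on the circle. The
conjugacy problem in $T$ itself was solved by Belk and Matucci \cite{bm}, in
contrast with the higher-dimensional groups $nV$, for which see Salo
\cite{salo}. Its Diophantine problem is unsolvable by work of Elliott and
Levine \cite{el}. For finitely generated subgroups of the smaller group $F$
there are positive results: Bleak, Brough and Hermiller \cite{bbh} decide
solvability, and Golan \cite{golan} decides whether the subgroup is all of
$F$. Miller's theorems say nothing about $T$, because even $F_2\times\Z$ has
no faithful piecewise-linear action on the circle (see \cite{dekk}). As far
as we know, the analogues for $T$ of both theorems have been open. We prove
them here.

A subgroup of $T$ is always given by a finite generating set. We write
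$b_1(G)$ for the torsion-free rank of the abelianization of $G$.

\begin{thm}\label{thm:iso}
There are a finitely generated subgroup $G\leqslant T$ and a computable
sequence of finitely generated subgroups $G_i\leqslant T$, all acting
minimally on the circle, such that the set $\{i \mid G_i\cong G\}$ is not
recursive. For each $i$, either $G_i=G$ or $b_1(G_i)>b_1(G)$.
\end{thm}

The same group $G$ gives our second result.

\begin{thm}\label{thm:conj}
Thompson's group $T$ has a finitely generated subgroup, acting minimally on
the circle, whose conjugacy problem is unsolvable.
\end{thm}

The third result has no counterpart in $F_2\times F_2$, which has no simple
subgroups.

\begin{thm}\label{thm:simple}
There is no algorithm deciding whether a finite subset of $T$ generates a
simple group.
\end{thm}

All three theorems come from one construction, which plays the part that the
construction of Rips \cite{rips} plays for hyperbolic groups. Call a
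homeomorphism of the circle \emph{small} if it is the identity on some
non-empty open arc. For a group $H$ of homeomorphisms, let $H^0$ be the normal
subgroup generated by its small elements.

\begin{thm}\label{thm:rips}
There is an algorithm which, given a finite presentation of a group $Q$,
outputs a finitely generated subgroup $H\leqslant T$, acting minimally on the
circle, with a short exact sequence
\[
1\longrightarrow H^0\longrightarrow H\longrightarrow Q\longrightarrow 1 .
\]
The group $[H^0,H^0]$ is infinite and simple, and it lies in every non-trivial
normal subgroup of $H$.
\end{thm}

To build $H$, we map a finite index subgroup of $\PSL_2(\Z)\leqslant T$ onto
$Q$ and cut the relators at their fixed points. Groups of piecewise projective
maps with breaks at hyperbolic fixed points were used by Monod \cite{monod}.
Here we require in addition that all the pieces of a map have the same image
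in $Q$. The changes of slope then define a homomorphism $H\to\Z[Q]\rtimes Q$,
with which we distinguish subgroups and conjugacy classes. The plan of
comparing a fixed group with groups which are either equal to it or not
isomorphic to it is Miller's.

Section \ref{sec:fine} treats groups with many elements of short support and
proves a finite generation result for them. Theorem \ref{thm:rips} is proved
in Section \ref{sec:rips}, Theorems \ref{thm:iso} and \ref{thm:conj} in
Section \ref{sec:iso}, and Theorem \ref{thm:simple} in Section
\ref{sec:simple}. Section \ref{sec:questions} gives a dynamical consequence
and explains why the method does not reach $F$.

\section{Fine groups of circle homeomorphisms}\label{sec:fine}

\subsection{Thompson's group and rational breakpoints}

Let $S^1=\R/\Z$. Homeomorphisms preserve the orientation and act on the left,
and $[f,g]=fgf^{-1}g^{-1}$. A map is \emph{supported in} a set if it is the
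identity outside that set. An arc is never the whole circle, although an open
arc may be the complement of a point. A \emph{standard interval} is an arc
$[j/2^k,(j+1)/2^k]$ with $k\geqslant 1$.

Let $\TQ$ be the group of piecewise-linear homeomorphisms of $S^1$ which have
finitely many breakpoints, all rational, and whose linear pieces have the form
$x\mapsto 2^kx+d$ with $k\in\Z$ and $d\in\Z[1/2]$. Thompson's group $T$ is the
subgroup of maps whose breakpoints are dyadic \cite{cfp}. The following
standard rescaling allows us to work in $\TQ$.

\begin{lem}\label{lem:rescale}
Given a finite set $S\subset\TQ$, one can compute a piecewise-linear
homeomorphism $\psi$ of $S^1$ such that
$\psi\langle S\rangle\psi^{-1}\leqslant T$.
\end{lem}

\begin{proof}
Choose an odd integer $m\geqslant3$ such that the breakpoints of the elements
of $S$ lie in $\frac1m\Z[1/2]$. Conjugating by the map $\R/\Z\to\R/m\Z$,
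$x\mapsto mx$, we obtain maps with dyadic breakpoints and with pieces
$x\mapsto 2^kx+md$. Now divide $S^1$ into $m$ standard intervals, and
conjugate by the homeomorphism $\R/m\Z\to S^1$ which takes the $m$ unit
intervals linearly onto them.
\end{proof}

\subsection{Fine groups and their normal subgroups}

For a group $H$ of homeomorphisms of $S^1$ and $\varepsilon>0$, let
$H_\varepsilon$ be the subgroup generated by the elements supported in open
arcs of length less than $\varepsilon$. We always take $\varepsilon<1$, so
that $H_\varepsilon\leqslant H^0$.

\begin{defin}
The group $H$ is \emph{fine} if none of the groups $H_\varepsilon$ has a
global fixed point.
\end{defin}

\begin{lem}\label{lem:compress}
Let $H$ be fine and let $\varepsilon>0$.
\begin{enumerate}
\item If $J$ is an open arc and $A\subset J$ is compact, then elements of
$H_\varepsilon$ supported in $J$ move $A$ arbitrarily close to the right end
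of $J$.
\item If $A$ is a closed arc and $U$ is a non-empty open set, then
$g(A)\subset U$ for some $g\in H_\varepsilon$. In particular, $H$ acts
minimally.
\item $H_\varepsilon=H^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every point of $J$ is moved by elements supported in arbitrarily short
arcs. So the group of elements of $H_\varepsilon$ supported in $J$ fixes no
point of $J$. The supremum in $J$ of the orbit of $\min A$ under this group is
fixed, and must therefore be the right end of $J$.

(2) Taking $J=S^1\setminus\{z\}$ in (1), we can move $A$ into any neighborhood
of any point $z\notin A$. Do this once to make the arc so short that it does
not contain $U$, and a second time with $z\in U$.

(3) By (2), an element of $H_\varepsilon$ conjugates any given small element
of $H$ to one supported in an arc of length less than $\varepsilon$.
\end{proof}

The next lemma is the classical double commutator argument; see Epstein
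\cite{epstein} and, for general extremely proximal actions, Le Boudec
\cite{leboudec}. We include the proof in the form that we need.

\begin{lem}\label{lem:monolith}
Let $H$ be fine, and put $N=H^0$ and $N'=[N,N]$.
\begin{enumerate}
\item Every non-trivial normal subgroup of $H$ contains $N'$.
\item The group $N'$ is fine, infinite and simple.
\item If $U$ is a non-empty open arc, every element of $N$ has the form $uv$,
where $u\in N'$ and $v$ is supported in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M$ be such a subgroup. Choose $g\in M$ and an open arc $U$ with
$g(U)\cap U=\emptyset$. If $f_1,f_2\in H$ are supported in $U$, then
$gf_1^{-1}g^{-1}$ commutes with both of them, and so
\[
[f_1,f_2]=[[f_1,g],f_2]\in M .
\]
By Lemma \ref{lem:compress}(2), the same conclusion holds whenever $f_1$ and
$f_2$ are supported in a common closed arc. This applies to any two of the
defining generators of $H_{1/4}=N$. Hence $N/(M\cap N)$ is abelian.

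(2) Let $x\in S^1$ and $\varepsilon>0$. Take $f\in H$ moving $x$ and supported
in a closed arc $A$ which lies in an open arc $J$ of length less than
$\varepsilon$. By Lemma \ref{lem:compress}(1) there is $g\in N$, supported in
$J$, with $g(A)\cap A=\emptyset$. Then $[f,g]\in N'$ is supported in $J$ and
moves $x$. So $N'$ is fine, and in particular infinite.

The subgroup $(N')^0$ is non-trivial and normal in $H$, so it equals $N'$ by
(1). The previous paragraph, applied to $N'$, now shows that $[N',N']$ is
non-trivial. It too is normal in $H$, so it equals $N'$. Finally, (1) applied
to the fine group $N'$ says that every non-trivial normal subgroup of $N'$
contains $[N',N']=N'$.

(3) Write the element as a product of small elements. By Lemma
\ref{lem:compress}(2), each factor is conjugate in $N$, and hence congruent
modulo $N'$, to an element supported in $U$.
\end{proof}

\subsection{Expansion and finite generation}

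Being fine is a condition at infinitely many scales. In the presence of
expansion, one scale suffices. This idea parallels Nekrashevych's proof that
alternating full groups of expansive groupoids are finitely generated
\cite{nek}.

\begin{defin}
A subgroup of $\TQ$ is \emph{expanding} if, for each $x\in S^1$, it has an
element whose two one-sided slopes at $x$ are at least $2$. A finite set
$S\subset\TQ$ is \emph{ample} if there is a rational $0<\delta<1/4$ such that
\begin{enumerate}
\item[(a)] on each open arc of length $2\delta$, some element of $S$ has all
its slopes at least $2$;
\item[(b)] each point is moved by an element of $S$ supported in an open arc
of length less than $\delta$.
\end{enumerate}
\end{defin}

For given $S$ and $\delta$, conditions (a) and (b) are decidable.

\begin{lem}\label{lem:ample}
A subgroup of $\TQ$ contains an ample set if and only if it is fine and
expanding.
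\end{lem}

\begin{proof}
Suppose that the group is fine and expanding. Cover $S^1$ by finitely many
open arcs, on each of which some element has all its slopes at least $2$.
These elements satisfy (a) when $2\delta$ is less than a Lebesgue number of
the cover. By fineness and compactness, finitely many further elements give
(b).

Conversely, suppose that the group contains an ample set $S$. It is expanding
by (a). Write $B(x,\rho)$ for the open arc of radius $\rho$ about $x$. Given
$x_0\in S^1$, choose inductively $s_i\in S$ with slopes at least $2$ on
$B(x_i,\delta)$, and put $x_{i+1}=s_i(x_i)$. Then
\[
s_i^{-1}\bigl(B(x_{i+1},\rho)\bigr)\subset B(x_i,\rho/2)
\qquad\text{for }\rho\leqslant\delta .
\]
By (b), some $f\in S$ moves $x_k$ and is supported in $B(x_k,\delta)$. With
$g=s_{k-1}\cdots s_0$, the element $g^{-1}fg$ moves $x_0$ and is supported in
$B(x_0,2^{-k}\delta)$. Since $k$ is arbitrary, the group is fine.
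\end{proof}

\begin{prop}\label{prop:fg}
Let $H\leqslant\TQ$ be finitely generated, fine and expanding, and put $N=H^0$
and $N'=[N,N]$. If $L\leqslant H$ is finitely generated and $LN=H$, then $LN'$
is finitely generated. Generators for $LN'$ can be computed from generators
for $H$ and $L$.
\end{prop}

\begin{proof}
Since $H=LN$, Lemma \ref{lem:monolith}(3) has the following consequence.
\begin{equation}\label{eq:agree}
\parbox{0.8\textwidth}{For every $f\in H$ and every non-empty open arc $U$,
some element of $LN'$ agrees with $f$ outside $U$.}
\end{equation}
In particular $LN'$ is expanding. It is fine because $N'$ is, so it contains
an ample set $S$.

Fix open arcs $U_1,U_2$ with disjoint closures, and a finite symmetric
generating set $X$ of $H$. For $f\in X$ and $i=1,2$, use \eqref{eq:agree} to
choose $u_{f,i}\in LN'$ agreeing with $f$ outside $U_i$. Let $E\leqslant LN'$
be the finitely generated group generated by $L$, $S$ and all the $u_{f,i}$.
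We show that $E=LN'$.

The group $E$ is fine by Lemma \ref{lem:ample}. So $E^0=E_\varepsilon$, where
we take $\varepsilon$ less than the distance between $U_1$ and $U_2$. Let
$p\in E$ be supported in an arc of length less than $\varepsilon$. This arc
misses $U_i$ for some $i$, and hence
\[
fpf^{-1}=u_{f,i}\,p\,u_{f,i}^{-1}\in E^0\qquad\text{for all }f\in X .
\]
Thus $E^0$ is a non-trivial normal subgroup of $H$. By Lemma
\ref{lem:monolith}(1) it contains $N'$, and so $E=LN'$.

Smallness is decidable in $\TQ$, so the elements of $N$, $N'$ and $LN'$ can be
enumerated. The properties required of $S$, $\delta$ and the $u_{f,i}$ are
decidable. An exhaustive search therefore finds such data.
\end{proof}

\section{A Rips construction in $T$}\label{sec:rips}

\subsection{The modular group inside $T$}

We recall Thurston's projective model of $T$; see \cite[\S7]{cfp} and
\cite{fossas}. The points $0$ and $\infty$ divide the real projective line
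into two arcs. There is a homeomorphism onto $S^1$ which takes them to the two
halves of $S^1$, and their successive Farey subdivisions to the successive
dyadic subdivisions. It takes the rational points to the dyadic points and
conjugates $\PSL_2(\Z)$ into $T$. We identify $\PSL_2(\Z)$ with its image. If
one of its elements maps a standard interval onto a standard interval, then it
respects the subdivisions of these intervals and so is linear there.

Let $\Gamma$ be a torsion-free subgroup of finite index in $\PSL_2(\Z)$. We
use the following classical facts about Fuchsian groups \cite{beardon}.
\begin{enumerate}
\item[(F1)] A non-trivial element of $\Gamma$ is either parabolic, with one
fixed point, which is dyadic, or hyperbolic, with an attracting and a
repelling fixed point, neither of them dyadic.
\item[(F2)] Point stabilizers in $\Gamma$ are cyclic, and every dyadic point
is fixed by a parabolic element of $\Gamma$.
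\item[(F3)] If $K$ is a non-trivial normal subgroup of $\Gamma$, then its
limit set is $S^1$, and so the pairs of fixed points of its hyperbolic
elements are dense in $S^1\times S^1$.
\end{enumerate}
The group $\PSL_2(\Z)$ is transitive on the oriented edges of the Farey
tessellation, so $\Gamma$ has finitely many orbits of such edges. This gives
one more fact.
\begin{enumerate}
\item[(F4)] There is $\delta_0>0$ such that each standard interval is mapped
linearly, by an element of $\Gamma$, onto a standard interval of length at
least $\delta_0$.
\end{enumerate}

\subsection{Mapping a lattice onto $Q$}\label{ssec:lattice}

Let $\Gamma_0\leqslant\PSL_2(\Z)$ be the principal congruence subgroup of
level $7$. It is torsion-free and uniformizes a surface of genus $3$ with $24$
punctures. Thus
\[
\Gamma_0=\bigl\langle \alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3,
\sigma_1,\dots,\sigma_{24}\bigm|
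[\alpha_1,\beta_1][\alpha_2,\beta_2][\alpha_3,\beta_3]
\sigma_1\cdots\sigma_{24}\bigr\rangle ,
\]
and its parabolic elements are the conjugates of the non-trivial powers of the
$\sigma_j$. Define $\pi\colon\Gamma_0\to F_2$ by sending $\alpha_1,\alpha_2$
to a basis and the other generators to $1$. Define $\eta\colon\Gamma_0\to\Z$
by sending $r:=\beta_1$ to $1$ and the other generators to $0$. Both maps kill
all parabolic elements. In particular $r$ is a hyperbolic element of
$\ker\pi$.

Now let $Q=\langle x_1,\dots,x_n\mid R\rangle$ be a finite presentation, where
we may assume that $n\geqslant2$. Identify the free group on the $x_i$ with a
subgroup of index $n-1$ in $F_2$, and let $\Gamma$ be its preimage under
$\pi$. We obtain a surjection
\[
\varphi\colon\Gamma\longrightarrow Q,\qquad K:=\ker\varphi .
\]
The group $K$ contains $r$ and all the parabolic elements of $\Gamma$.

The Reidemeister--Schreier process computes generators of $\Gamma$. We can
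also compute a finite set $Y$ which normally generates $K$ in $\Gamma$. To do
so, choose lifts $\tilde x_i\in\Gamma$ of the $x_i$. Let $Y$ consist of the
words of $R$ evaluated at these lifts, and of the elements
$\gamma^{-1}w_\gamma(\tilde x_1,\dots,\tilde x_n)$, where $\gamma$ runs over
the generators of $\Gamma$ and $w_\gamma$ is the word $\pi(\gamma)$.

\subsection{Cutting the relators}

\begin{defin}
Let $P$ be the set of homeomorphisms $g$ of $S^1$ with the following property:
the circle can be divided into finitely many non-degenerate closed arcs, on
each of which $g$ agrees with an element of $\Gamma$, and all these elements
have the same image under $\varphi$. We call them the \emph{pieces} of $g$.
\end{defin}

By (F1), an element of $\Gamma$ is determined by its restriction to any
non-degenerate arc. So the common image of the pieces depends only on $g$, and
we denote it by $\varphi(g)$. The pieces of a product are products of pieces
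of the factors, and similarly for inverses. Hence $P$ is a group containing
$\Gamma$, and $\varphi\colon P\to Q$ is a homomorphism.

A small element of $P$ has the identity as one of its pieces, so
\begin{equation}\label{eq:small}
P^0\leqslant\ker\varphi .
\end{equation}
A point where two distinct pieces $\gamma,\gamma'$ meet is an isolated fixed
point of $\gamma^{-1}\gamma'\in T$, and so is rational. Thus $P\leqslant\TQ$.

If $k\in K$ is hyperbolic, its fixed points divide the circle into two arcs.
The map equal to $k$ on one of them and to the identity on the other is a
small element of $P$. We call it a \emph{bump} of $k$. Fix once and for all a
bump $b$ of $r$.

\begin{lem}\label{lem:cut}
Let $1\neq k\in K$ fix the point $x$. Then $k=q_+q_-$ with $q_+,q_-\in P$,
where $q_+$ is the identity just to the left of $x$ and agrees with $k$ just
to the right of $x$, and $q_-$ is the identity just to the right of $x$ and
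agrees with $k$ just to the left of $x$.
\end{lem}

\begin{proof}
It is enough to find $q_+$, and we are free to replace $k$ by $k^{-1}$. If $k$
is hyperbolic, take a bump.

Suppose that $k$ is parabolic. Cut the circle open at $x$, so that it becomes
the interval $[x,x+1]$. We may assume that $k(z)>z$ in the interior of this
interval. The hyperbolic element $r$ does not fix $x$. Let $y$ be its first
fixed point after $x$, and let $h$ be the one of $r^{\pm1}$ for which $y$ is
attracting. Then $k$ and $h$ are increasing on $[x,y]$, with
\[
k(x)=x<h(x),\qquad h(y)=y<k(y).
\]
So $\min(k,h)$ is a homeomorphism of $[x,y]$ which agrees with $k$ near $x$.
Extend it by the identity to obtain $q_+$. By (F1), the maps $k$ and $h$ agree
at only finitely many points. Hence $q_+$ has finitely many pieces, all of
them in $K$.
\end{proof}

\begin{lem}\label{lem:P}
The group $\Gamma P^0$ is fine and expanding, and $K\leqslant P^0$.
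\end{lem}

\begin{proof}
Let $x\in S^1$. By (F3), $K$ has hyperbolic elements whose fixed points lie on
either side of $x$ and arbitrarily close to it. Their bumps show that $P^0$ is
fine.

If $x$ is not dyadic, it is interior to a standard interval of length at most
$\delta_0/2$, and (F4) gives an element of $\Gamma$ with slope at least $2$ at
$x$. If $x$ is dyadic, it is fixed by a parabolic element $k$, which lies in
$K$. Since $x$ is an isolated fixed point, both slopes of $k$ at $x$ are
powers of $2$ different from $1$. With $q_\pm$ as in Lemma \ref{lem:cut}, one
of the four elements $q_+^{\pm1}q_-^{\pm1}\in P^0$ has both slopes at least
$2$ at $x$. So $\Gamma P^0$ is expanding.

The last assertion follows from (F1) and Lemma \ref{lem:cut}.
\end{proof}

\begin{prop}\label{prop:H}
One can compute a finitely generated group $H$, with
$\langle\Gamma,b\rangle\leqslant H\leqslant P$, which is fine and expanding
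and satisfies
\[
H=\Gamma H^0,\qquad H\cap\ker\varphi=H^0 .
\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:P} and \ref{lem:ample}, there is a finite set $\Sigma$ of
small elements of $P$ such that $b\in\Sigma$, such that
$Y\subset\langle\Sigma\rangle$, and such that
$H:=\langle\Gamma,\Sigma\rangle$ contains an ample set. The elements of $K$
can be enumerated, and hence so can the small elements of $P$. The conditions
on $\Sigma$ can be confirmed in finite time when they hold. So a search finds
such a set.

The group $H$ is fine and expanding by Lemma \ref{lem:ample}. Since
$\Sigma\subset H^0$, we have $H=\Gamma H^0$. The normal subgroup $H^0$
contains $Y$, and hence $K$. Together with \eqref{eq:small}, this gives
$H\cap\ker\varphi=KH^0=H^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rips}]
Take the group $H$ of Proposition \ref{prop:H}, for which $H/H^0\cong Q$. It
acts minimally by Lemma \ref{lem:compress}, and the assertions about
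$[H^0,H^0]$ follow from Lemma \ref{lem:monolith}. These properties are
preserved when we conjugate $H$ into $T$ by Lemma \ref{lem:rescale}.
\end{proof}

\section{The isomorphism and conjugacy problems}\label{sec:iso}

We keep the notation of Section \ref{sec:rips}, with $H$ as in Proposition
\ref{prop:H}, and put
\[
N=H^0,\qquad N'=[N,N],\qquad G=\Gamma N' .
\]
The group $G$ is finitely generated by Proposition \ref{prop:fg}. It contains
the fine group $N'$, so it acts minimally, as does every group containing it.
The subgroups that we construct all lie in $H$, and so one application of
Lemma \ref{lem:rescale} carries them all into $T$.

\subsection{Changes of slope}

Let $a$ and $a^*$ be the attracting and repelling fixed points of $r$, and let
$O=\Gamma a$. By (F1), the orbit $O$ contains no dyadic point.

\begin{lem}\label{lem:orbit}
The stabilizer of $a$ in $\Gamma$ is $\langle r\rangle$, and $a^*\notin O$. No
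non-trivial element of $[\Gamma,\Gamma]$ fixes a point of $O$.
\end{lem}

\begin{proof}
Since $\eta(r)=1$, the element $r$ is not a proper power. By (F2) it generates
the stabilizers of $a$ and of $a^*$. If $\gamma a=a^*$, then
$\gamma r\gamma^{-1}$ is a generator of $\langle r\rangle$ with attracting
point $a^*$. So it equals $r^{-1}$, which contradicts $\eta(r)=1$. Finally, a
non-trivial element fixing a point of $O$ is conjugate to a non-trivial power
of $r$, and so is not in $\ker\eta$.
\end{proof}

Because $r\in K$, the formula $\lambda(\gamma a)=\varphi(\gamma)$ defines a
map $\lambda\colon O\to Q$. At any point, an element $g\in H$ takes the same
value as one of its pieces. Hence $H$ preserves $O$, and
\[
\lambda(gx)=\varphi(g)\lambda(x)\qquad(g\in H,\ x\in O).
\]
Let $j(g,x)=\log_2g'(x^+)-\log_2g'(x^-)$ be the usual jump of $g$ at $x$, and
define
\[
c(g)=\sum_{x\in O}j(g,x)\,\lambda(gx)\ \in\ \Z[Q].
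\]
The sum is finite. The chain rule gives $j(gh,x)=j(g,hx)+j(h,x)$, and so
\begin{equation}\label{eq:cocycle}
c(gh)=c(g)+\varphi(g)\,c(h).
\end{equation}
In other words, $\Phi=(c,\varphi)$ is a homomorphism $H\to\Z[Q]\rtimes Q$.

\begin{lem}\label{lem:c}
The map $c$ vanishes on $G$. There is an integer $\kappa\neq0$ such that, for
every $\gamma\in\Gamma$,
\[
\Phi([\gamma,b])=\bigl(\kappa(\varphi(\gamma)-1),\,1\bigr).
\]
If $\varphi(\gamma)=1$, then $[\gamma,b]\in G$.
\end{lem}

\begin{proof}
Elements of $\Gamma$ have dyadic breakpoints, so $c$ vanishes on $\Gamma$. By
\eqref{eq:cocycle}, the restriction of $c$ to $N$ is a homomorphism to an
abelian group, so $c$ vanishes on $N'$. Hence it vanishes on $G$.

The only non-dyadic breakpoints of $b$ are $a$ and $a^*$. By Lemma
\ref{lem:orbit}, $c(b)=\kappa\cdot1$ with $\kappa=j(b,a)=\pm\log_2r'(a)$. This
is non-zero because $a$ is an isolated fixed point of $r$. The formula now
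follows from \eqref{eq:cocycle}.

If $\varphi(\gamma)=1$, then both $\gamma$ and $b$ lie in $N$, so
$[\gamma,b]\in N'\leqslant G$.
\end{proof}

For the rest of this section, let $Q_0$ be a finitely presented group with
unsolvable word problem, which exists by the Novikov--Boone theorem (see
\cite{survey}), and take
\[
Q=Q_0*\langle t\rangle ,
\]
with $t$ of infinite order. For a word $w$ in the generators of $Q$, let
$\tilde w\in\Gamma$ be its value at the lifts chosen in Subsection
\ref{ssec:lattice}, and put
\[
u_w=[\tilde w,b]\in N .
\]

\subsection{The isomorphism problem}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The group $N'$ is perfect by Lemma \ref{lem:monolith}(2), so the
abelianization of $G=\Gamma N'$ is a quotient of that of $\Gamma$. Put
$m=b_1(\Gamma)+1$, so that $b_1(G)<m$. For a word $w$ in the generators of
$Q_0$, define
\[
w_k=[w,t^k]\quad(1\leqslant k\leqslant m),\qquad
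G_w=\langle G,u_{w_1},\dots,u_{w_m}\rangle .
\]
A finite generating set for $G_w$ can be computed from $w$.

If $w=1$ in $Q_0$, then each $w_k$ is trivial in $Q$, and $G_w=G$ by Lemma
\ref{lem:c}.

Suppose that $w\neq1$ in $Q_0$. The kernel of
$Q_0*\langle t\rangle\to Q_0\times\langle t\rangle$ is free on the commutators
$[q,t^k]$ with $q\neq1$ and $k\neq0$ \cite[I.1.3]{serre}. Hence
$w_1,\dots,w_m$ freely generate a free subgroup $W\leqslant Q$. The
augmentation ideal of $\Z[W]$ is a free left $\Z[W]$-module on the elements
$w_k-1$, and $\Z[Q]$ is a free right $\Z[W]$-module. Therefore the left ideal
\[
M=\sum_{k=1}^m\Z[Q]\,\kappa(w_k-1)
\]
is a free $\Z[Q]$-module of rank $m$. By Lemma \ref{lem:c} we have
$\Phi(G)=\{0\}\rtimes Q$ and $\Phi(G_w)=M\rtimes Q$. The latter group maps
onto the group of $Q$-coinvariants of $M$, which is $\Z^m$. So
\[
b_1(G_w)\geqslant m>b_1(G).
\]

Thus $G_w\cong G$ if and only if $w=1$ in $Q_0$. Enumerating the words $w$
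gives the required sequence.
\end{proof}

\subsection{The conjugacy problem}

The subgroup $[K,K]$ is normal in $\Gamma$. It is non-trivial, because by (F3)
the group $K$ has hyperbolic elements with disjoint pairs of fixed points. So,
by (F3) again, we may fix a hyperbolic element $g\in[K,K]$. Note that
$g\in N'$.

\begin{lem}\label{lem:centralizer}
If $z\in H$ commutes with $g$, then $c(z)=0$.
\end{lem}

\begin{proof}
The map $z$ fixes the repelling point $x_-$ and the attracting point $x_+$ of
$g$. Let $J$ be either of the open arcs between them, and let
$\gamma\in\Gamma$ be the piece of $z$ on the part of $J$ next to $x_-$. Then
$\gamma$ fixes $x_-$, so it commutes with $g$ by (F2). For $y\in J$ and $k$
large, the point $g^{-k}(y)$ is close to $x_-$, and so
\[
z(y)=g^kzg^{-k}(y)=g^k\gamma g^{-k}(y)=\gamma(y).
\]
Thus every breakpoint of $z$ is dyadic or is one of $x_\pm$. By Lemma
\ref{lem:orbit}, none of these points lies in $O$.
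\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For a word $w$ in the generators of $Q_0$, put $g_w=u_wgu_w^{-1}$. This
element lies in $N'\leqslant G$. Since the word problem in $\TQ$ is solvable,
a search expresses it as a word in the generators of $G$.

If $w=1$ in $Q_0$, then $u_w\in G$ by Lemma \ref{lem:c}, so $g$ and $g_w$ are
conjugate in $G$. Conversely, suppose that $g_w=hgh^{-1}$ with $h\in G$. Then
$z=h^{-1}u_w$ commutes with $g$. Lemmas \ref{lem:c} and \ref{lem:centralizer}
give
\[
\kappa(w-1)=c(u_w)=c(h)+\varphi(h)\,c(z)=0
\]
in $\Z[Q]$, so $w=1$ in $Q_0$. A solution of the conjugacy problem in $G$
would therefore solve the word problem in $Q_0$.
\end{proof}

\section{Recognizing simple subgroups}\label{sec:simple}

In this section the group $Q$ varies, and we use the algorithmic parts of
Propositions \ref{prop:fg} and \ref{prop:H}.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
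By the Adian--Rabin theorem (see \cite{survey}), no algorithm decides whether
a finite presentation defines the trivial group. Abelianizations are
computable, so this remains true for presentations of perfect groups.

Given a finite presentation of a perfect group $Q$, compute $\Gamma$ and $H$
as in Section \ref{sec:rips}, and put $N=H^0$ and $N'=[N,N]$. Since
$\varphi([\Gamma,\Gamma])=Q$, each generator of $\Gamma$ is congruent modulo
$K$ to an element of $[\Gamma,\Gamma]$. We find such elements by enumerating
$K$ and $[\Gamma,\Gamma]$. They generate a subgroup
$L\leqslant[\Gamma,\Gamma]$ with $\varphi(L)=Q$, and so $LN=H$. By Proposition
\ref{prop:fg} and Lemma \ref{lem:rescale}, we can compute a finite subset of
$T$ generating a copy of $LN'$.

If $Q$ is trivial, then $N=H$. So $L\leqslant N'$, and $LN'=N'$ is simple by
Lemma \ref{lem:monolith}. If $Q$ is not trivial, then $\varphi$ maps $LN'$
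onto $Q$ with a kernel containing $N'\neq1$, and $LN'$ is not simple. An
algorithm recognizing simple subgroups of $T$ would thus decide whether $Q$ is
trivial.
\end{proof}

\section{Consequences and some questions}\label{sec:questions}

\subsection{Conjugacy of circle actions}

In Theorem \ref{thm:iso}, the groups $G_i$ and $G$ are either equal or
non-isomorphic. So every equivalence relation on subgroups which implies
isomorphism is undecidable too.

\begin{cor}
No algorithm decides whether two finitely generated subgroups of $T$, both
acting minimally, are conjugate by a homeomorphism of the circle. The same
holds for conjugacy by an element of $T$. No algorithm computes $b_1$ of a
finitely generated subgroup of $T$.
\end{cor}

Ghys and Sergiescu \cite{gs} proved that $T$ is topologically conjugate to a
group of $C^\infty$ diffeomorphisms of the circle. All our examples therefore
occur inside one finitely presented group of smooth circle diffeomorphisms.

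\subsection{Finitely presented subgroups, and subgroups of $F$}

Our subgroups are specified by generators, and we do not claim that they are
finitely presented.

\begin{quest}
Does $T$ have a finitely presented subgroup with unsolvable conjugacy problem?
Is the isomorphism problem solvable for its finitely presented subgroups?
\end{quest}

The construction needs the circle. If $H\leqslant F$, then every element of
$H$ with slope $1$ at $0$ is small, so $H/H^0$ is cyclic. Hence Theorem
\ref{thm:rips} has no analogue in $F$, and our arguments leave the following
question open.

\begin{quest}
Is the isomorphism problem solvable for finitely generated subgroups of $F$?
Does each of them have solvable conjugacy problem?
\end{quest}

\begin{thebibliography}{99}

\bibitem{beardon} A.~F. Beardon, \emph{The geometry of discrete groups},
Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{bm} J.~Belk and F.~Matucci, \emph{Conjugacy and dynamics in
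Thompson's groups}, Geom. Dedicata \textbf{169} (2014), 239--261.

\bibitem{bbh} C.~Bleak, T.~Brough and S.~Hermiller, \emph{Determining
solubility for finitely generated groups of PL homeomorphisms},
arXiv:1507.06908.

\bibitem{cfp} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory
notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996),
215--256.

\bibitem{dekk} L.~Dinamarca, M.~Escayola, S.~Kim and T.~Koberda,
\emph{Hyperbolicity and obstructions to PL actions of the circle},
arXiv:2608.12168.

\bibitem{el} L.~Elliott and A.~Levine, \emph{The Diophantine problem in
Thompson's group $F$}, arXiv:2502.14970.

\bibitem{epstein} D.~B.~A. Epstein, \emph{The simplicity of certain groups of
homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem{fossas} A.~Fossas, \emph{$\PSL(2,\Z)$ as a non-distorted subgroup of
Thompson's group $T$}, Indiana Univ. Math. J. \textbf{60} (2011).

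\bibitem{gs} \'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de
diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987),
185--239.

\bibitem{golan} G.~Golan, \emph{The generation problem in Thompson group $F$},
arXiv:1608.02572.

\bibitem{leboudec} A.~Le Boudec, \emph{Amenable uniformly recurrent subgroups
and lattice embeddings}, arXiv:1802.04736.

\bibitem{miller} C.~F. Miller III, \emph{On group-theoretic decision problems
and their classification}, Annals of Mathematics Studies 68, Princeton
University Press, 1971.

\bibitem{survey} C.~F. Miller III, \emph{Decision problems for groups: survey
and reflections}, in Algorithms and classification in combinatorial group
theory, MSRI Publications 23, Springer, 1992, 1--59.

\bibitem{monod} N.~Monod, \emph{Groups of piecewise projective
homeomorphisms}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 4524--4527.

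\bibitem{nek} V.~Nekrashevych, \emph{Simple groups of dynamical origin},
Ergodic Theory Dynam. Systems \textbf{39} (2019), 707--732.

\bibitem{rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull.
London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{salo} V.~Salo, \emph{Conjugacy problems in higher-dimensional
Thompson groups}, arXiv:2610.11124.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
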